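\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1\ }}{\hfill$\square$\par\medskip}
\def\CC{\mathbb C}\def\QQ{\mathbb Q}\def\ZZ{\mathbb Z}\def\NN{\mathbb N}
\def\Af{\mathbb A}\def\Gm{\mathbb G_m}
\def\cN{\mathcal N}\def\cV{\mathcal V}\def\cC{\mathcal C}\def\cF{\mathcal F}
\def\ord{\operatorname{ord}}\def\Spec{\operatorname{Spec}}
\def\Sing{\operatorname{Sing}}
\def\pair#1#2{\langle #1,#2\rangle}

\begin{document}
\begin{center}
{\bf THE GENERALIZED NASH PROBLEM FOR SPHERICAL VARIETIES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{\baselineskip}

\noindent{\small {\sc Abstract.}
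Let $X$ be a complex spherical variety under a reductive group $G$. Every
invariant valuation $v$ centered on $X$ defines an irreducible family of arcs
$\cN_v$, and the generalized Nash problem asks when $\cN_w\subset\cN_v$. The
answer was known for toric and determinantal varieties. In this paper we give
it for all spherical varieties:
\begin{itemize}
\item $\cN_w\subset\cN_v$ if and only if $v$ lies in the colored cone of the
center of $w$, and $w-v$ is a sum of colors and integral invariant valuations
of this colored cone.
\item We find the closure order on the $G(\CC[[t]])$-orbits of loops in the
open orbit of any affine spherical variety. For $G/H$ with $H$ reductive it is
generated by the colors.
\item We determine the irreducible components of the space of arcs through the
singular locus of any spherical variety.
\item The Nash map is bijective for every horospherical variety.
\end{itemize}
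The main tools are the local structure theorem of Brion, Luna and Vust
\cite{BLV} and Reguera's curve selection lemma \cite{Re}.}

\section{Introduction}

Let $X$ be a complex algebraic variety and $X_\infty$ its scheme of arcs. Nash
\cite{Na} attached to each irreducible component of the set of arcs through
$\Sing X$ an essential divisor over $X$, and asked whether all essential
divisors are obtained. This is so for surfaces (Fern\'andez de Bobadilla and Pe
Pereira \cite{FP}) and for toric varieties (Ishii and Koll\'ar \cite{IK}), but
not in general \cite{IK,dF,JK}.

An arc $\gamma:\Spec L[[t]]\to X$, where $L\supset\CC$ is a field,
\emph{induces} a valuation $v$ if it is dominant and
$v(f)=\ord_t(f\circ\gamma)$ for all $f\in\CC(X)^*$. Let $v=n\ord_E$ be a
divisorial valuation centered on $X$; we allow the trivial valuation $0$. The
closure $\cN_v\subset X_\infty$ of the set of arcs inducing $v$ is irreducible,
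and its generic point induces $v$. The components considered by Nash are sets
of this form \cite{Na,IK}. The \emph{generalized Nash problem}, posed by Ishii
\cite{I2}, is to decide when $\cN_w\subset\cN_v$. By semicontinuity, an
inclusion forces $v(f)\le w(f)$ for the functions $f$ regular at the center of
$w$ (see Pl\'enat \cite{Pl}), but the converse is false \cite{I2}.

Complete answers are rare, and the problem is difficult even for the plane
\cite{FPP}. For valuations invariant under a group it was solved by Ishii
\cite{I1,I2} on toric varieties, by Docampo \cite{Do} on determinantal
varieties, and by Bourqui, Langlois and Mourtada \cite{BLM} on non rational
varieties with a torus action of complexity one. Docampo and Nigro \cite{DN}
have partial results on Grassmannians. Toric and determinantal varieties are
spherical, and our aim is to treat all spherical varieties at once.

For these varieties the orbits of $G(\CC[[t]])$ on loops in the open orbit were
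classified by Luna and Vust \cite{LV}; see also Gaitsgory and Nadler \cite{GN}
and Batyrev and Moreau \cite{BM}. Their closure order is classical in the group
case, that is for the affine Grassmannian. For symmetric varieties it is
described by Chen and Yi \cite{CY}. Sakellaridis and Wang \cite{SW} obtain
closure relations governed by colors, in a global model of the arc space, when
the dual group of $X$ is the full dual group of $G$. We need no hypothesis of
this kind.

We shall use the curve selection lemma in the following form (\cite[Corollary
4.8]{Re}; for its application to the sets $\cN_w$ see also \cite{dFD,BLM}). A
\emph{wedge} is a morphism $\Spec L[[s,t]]\to X$. Its special arc is obtained
by setting $s=0$, and its generic arc is the induced $L((s))[[t]]$-point.

\begin{proposition}[Reguera]\label{csl}
If $\cN_w\subsetneq\cN_v$, there is a wedge whose special arc lies over the
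generic point of $\cN_w$ and whose generic arc lies in $\cN_v\setminus\cN_w$.
\end{proposition}

From now on $G$ is a connected reductive group, $B$ is a Borel subgroup and $X$
is \emph{spherical}, that is a normal $G$-variety with an open $B$-orbit
$\Omega^\circ$. Let $\Omega$ be the open $G$-orbit, $M$ the lattice of weights
of the $B$-eigenfunctions $f_\chi\in\CC(X)$, and $N$ the dual lattice. The
\emph{colors} are the components of $\Omega\setminus\Omega^\circ$. A prime
divisor $\Delta$ over $X$ gives $\rho(\Delta)\in N$ by
$\pair{\rho(\Delta)}{\chi}=\ord_\Delta f_\chi$. For a $G$-orbit $Y\subset X$,
let $\cF_Y$ be the set of colors whose closure contains $Y$. Let
$\cC_Y\subset N_\QQ$ be the cone spanned by the $\rho(\Delta)$, where $\Delta$
runs over the $B$-stable prime divisors of $X$ containing $Y$.

\begin{remark}\label{lv}\rm
We recall some facts from the Luna--Vust theory \cite{LV,K1}.
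\begin{itemize}
\item Restriction to the $f_\chi$ identifies the $G$-invariant $\QQ$-valued
valuations with a polyhedral cone $\cV\subset N_\QQ$. Its facets are given by
inequalities $\pair{v}{\sigma}\le0$, where the $\sigma\in M$ are the
\emph{spherical roots}. The valuations with integer values form $\cV\cap N$,
and they are divisorial.
\item The cone $\cC_Y$ is strictly convex. A valuation $v\in\cV$ has a center
containing $Y$ if and only if $v\in\cC_Y$. Its center is $\overline Y$ if and
only if $v$ is in the relative interior of $\cC_Y$.
\item If $Y\subset\overline{Y'}$, then $\cC_{Y'}$ is a face of $\cC_Y$ and
$\cF_{Y'}=\{D\in\cF_Y:\rho(D)\in\cC_{Y'}\}$.
\item The complement $X_Y$ of the $B$-stable prime divisors of $X$ not
containing $Y$ is an affine open set meeting $Y$.
\end{itemize}
\end{remark}

\begin{definition}
For a $G$-orbit $Y$ set
$$\Gamma_Y=(\cV\cap\cC_Y\cap N)+\sum_{D\in\cF_Y}\NN\,\rho(D).$$
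Let $v,w\in\cV\cap N$ be centered on $X$, and let $\overline Y$ be the center
of $w$. We write $v\preceq w$ if $v\in\cC_Y$ and $w-v\in\Gamma_Y$.
\end{definition}

By the third item of Remark \ref{lv}, the condition does not change if $Y$ is
replaced by any orbit contained in the center of $w$. Our main result is:

\begin{theorem}\label{main}
Let $X$ be a spherical variety and let $v,w\in\cV\cap N$ be centered on $X$.
Then $\cN_w\subset\cN_v$ if and only if $v\preceq w$.
\end{theorem}

The condition is shown to be necessary in section 2 and sufficient in section
3. Section 4 deals with loops and with Nash components, section 5 with
essential divisors, and section 6 with examples.

The monoid $\Gamma_Y$ need not be saturated. This accounts exactly for the
difference between inclusion of families and comparison of orders of functions.
Recall that $X$ is \emph{horospherical} when $\cV=N_\QQ$.

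\begin{corollary}\label{val}
With the above notation, assume $v\in\cC_Y$. The following are equivalent:
\begin{enumerate}
\item $v(f)\le w(f)$ for all $f\in\CC[X_Y]$;
\item $w-v\in\cC_Y$;
\item $\cN_{nw}\subset\cN_{nv}$ for some $n\ge1$.
\end{enumerate}
If $X$ is locally factorial or horospherical, one can take $n=1$.
\end{corollary}

\begin{proof}
The function $f_\chi$ is regular on $X_Y$ exactly when $\chi\ge0$ on $\cC_Y$,
so 1 implies 2. Since $\Gamma_Y$ spans the cone $\cC_Y$, Theorem \ref{main}
shows that 2 implies 3. Finally 3 implies 1 by semicontinuity. If $X$ is
locally factorial, the vectors $\rho(\Delta)$ spanning $\cC_Y$ are part of a
basis of $N$ \cite[\S3]{Pa}, so $\Gamma_Y=\cC_Y\cap N$. This equality is clear
when $\cV=N_\QQ$.
\end{proof}

\section{Types of arcs, wedges}

Let $U\subset B$ be the unipotent radical of the stabilizer of $\Omega^\circ$.
For $0\ne v\in\cV\cap N$ let $X(v)=\Omega\cup E$ be the elementary embedding
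defined by the ray of $v$. It is smooth, $E$ is a $G$-orbit of codimension one,
$\rho(E)$ is primitive and $v=n\ord_E$ for some $n\geq 1$. Put $X(0)=\Omega$.
If $v$ is centered on $X$, the identity of $\Omega$ extends to a morphism
$X(v)\to X$. Let $X(v)^\circ$ be the complement in $X(v)$ of the closures of
the colors. The local structure theorem (\cite{BLV}, see also
\cite[\S29]{Ti}) says:

\begin{proposition}[Brion, Luna, Vust]\label{lst}
There are a point $x_0\in\Omega^\circ$ and a maximal torus $T\subset B$ with
the following properties. The orbit $A=Tx_0$ is the quotient torus of $T$ with
character lattice $M$, and the action gives an isomorphism
$U\times A\to\Omega^\circ$. For every $v\in\cV\cap N$ this extends to an
isomorphism $U\times A(v)\to X(v)^\circ$, where $A(v)$ is the toric variety of
the cone $\QQ_{\ge0}v$.
\end{proposition}

We normalize $f_\chi(x_0)=1$. For $\lambda\in N$ and $z$ invertible,
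$z^\lambda$ denotes the point of $A$ with
$f_\chi(z^\lambda)=z^{\pair\lambda\chi}$. Thus for $0\ne v\in\cV\cap N$ the
loop $t^v$ is an arc on $X(v)$. It has contact $n$ with $E$, and its origin is
in the open $B$-orbit $E\cap X(v)^\circ$ of $E$. If $v\in\cC_Y$, the $B$-stable
open set $X_Y$ meets the center of $v$, so it contains the image of this
$B$-orbit. Hence
\begin{equation}\label{chart}
t^v\in X_Y(\CC[[t]])\qquad\text{for all } v\in\cV\cap\cC_Y\cap N .
\end{equation}
Note also that $T(L[[t]])\to A(L[[t]])$ is onto when $L$ is algebraically
closed, because $T\to A$ is smooth and surjective.

\begin{definition}[\cite{LV}]
Let $\gamma\in\Omega(L((t)))$ and let $g$ be the generic point of $G_L$. The
loop $g\gamma$ is dominant, and the valuation that it induces is $G$-invariant.
This element of $\cV\cap N$ is the \emph{type} of $\gamma$.
\end{definition}

The next lemma is essentially contained in \cite{LV,GN}.

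\begin{lemma}\label{type}
Let $v\in\cV\cap N$.
\begin{enumerate}
\item For $h\in G(L[[t]])$ the loop $ht^v$ has type $v$. Every loop inducing
$v$ is of this form, after extending $L$.
\item If $v$ is centered on $X$, then $\cN_v$ is the closure of
$G_\infty t^v$. In particular it is $G_\infty$-stable.
\item If $\gamma$ is an arc on $X$ of type $v$, then $\cN_v$ is the smallest
$G_\infty$-stable closed set containing $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
A loop induces $v=n\ord_E$ if and only if it is an arc on $X(v)$ which has
contact $n$ with $E$ and whose origin is the generic point of $E$. (For $v=0$
the condition is that its origin be the generic point of $\Omega$.) Since $G$
is transitive on $E$, the loop $ht^v$ induces $v$ as soon as $h(0)$ lies over
the generic point of $G$. This gives the first part of 1. Conversely a loop
inducing $v$ is an arc on $U\times A(v)$, so it equals $u\cdot t^va$ with
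$u\in U(L[[t]])$ and $a\in A(L[[t]])$. Lifting $a$ to $T$ finishes the proof of
1.

The generic point of $G_\infty t^v$ thus induces $v$, and all arcs inducing $v$
lie in $G_\infty t^v$. This proves 2. For 3, apply 1 to $g\gamma$: over some
field, $\gamma$ and $t^v$ are in the same orbit.
\end{proof}

\begin{lemma}\label{step}
Let $v,w\in\cV\cap N$ be centered on $X$, with $\cN_w\subsetneq\cN_v$, and let
$\overline Y$ be the center of $w$. There is $w'\in\cV\cap\cC_Y\cap N$ with
$\cN_{w'}\subset\cN_v$ and $w-w'\in\Gamma_Y\setminus\{0\}$.
\end{lemma}

\begin{proof}
Take a wedge $\Phi:S=\Spec L[[s,t]]\to X$ as in Proposition \ref{csl}. Its
special arc is dominant, hence so is its generic arc. Let $w'$ be the type of
the latter. By Lemma \ref{type}, $\cN_{w'}\subset\cN_v$ and $w'\ne w$. Replace
$L$ by $L(G)$ and $\Phi$ by $g\Phi$, with $g$ the generic point of $G_L$. Now
the generic arc induces $w'$ and the special arc still induces $w$. The closed
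point of $S$ is sent to the generic point of $Y$. Therefore

\smallskip\noindent
$(*)$\quad every closed subset of $X$ meeting $\Phi(S)$ contains $Y$.

\smallskip\noindent
Applied to the center of $w'$, this gives $w'\in\cC_Y$.

Let $\tilde X\to X$ be an equivariant resolution. The complement of the closed
point of $S$ is regular of dimension one, so on it $\Phi$ lifts to a morphism
$\tilde\Phi$ to $\tilde X$. On $\tilde X$ we have
$\operatorname{div}f_\chi=\sum\pair{\rho(\Delta)}\chi\Delta$, where the sum is
over the $B$-stable prime divisors, and these are Cartier. Let
$t^{k_\Delta}h_\Delta\in L[[s,t]]$ be an equation of $\tilde\Phi^*\Delta$, with
$h_\Delta$ prime to $t$. It is also prime to $s$, since the special arc is
dominant. Then
$$f_\chi\circ\Phi=(\text{unit})\cdot t^{\pair{w'}\chi}
\prod_\Delta h_\Delta^{\pair{\rho(\Delta)}\chi}.$$
Setting $s=0$ we obtain
$$w=w'+\sum_\Delta m_\Delta\,\rho(\Delta),\qquad
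m_\Delta=\ord_t h_\Delta(0,t)\in\NN .$$
If $m_\Delta>0$, the image of $\Delta$ in $X$ contains $Y$ by $(*)$. So either
$\Delta$ is the closure of a color of $\cF_Y$, or it is $G$-stable and
$\rho(\Delta)\in\cV\cap\cC_Y\cap N$. Hence $w-w'\in\Gamma_Y$.
\end{proof}

\begin{proof}[Proof of the necessity in Theorem \ref{main}]
Assume $\cN_w\subset\cN_v$. Start from $w_0=w$ and apply Lemma \ref{step} as
long as $\cN_{w_j}\ne\cN_v$. Since $\cC_{Y'}\subset\cC_Y$ and
$\Gamma_{Y'}\subset\Gamma_Y$ when $Y\subset\overline{Y'}$, we get elements
$w_j\in\cC_Y\cap N$ with $w_j-w_{j+1}\in\Gamma_Y\setminus\{0\}$. Choose
$\chi\in M$ positive on $\cC_Y\setminus\{0\}$. The natural numbers
$\pair{w_j}\chi$ decrease strictly, so the process stops. At that point
$w_j=v$, and $v\preceq w$.
\end{proof}

\section{Colors, polar parts}

Suppose $w=v+\lambda_1+\dots+\lambda_m$. On a toric variety the wedge
$t^v\prod(t-c_is)^{\lambda_i}$ joins the two families (compare
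\cite{IK,I1}). When $\lambda_i$ comes from a color, this formula need not
define a map to $X$ along the line $t=c_is$. We shall correct it by a
$U$-valued function with poles on these lines. The difficulty is to do so
without creating a pole along $s=0$.

Moving points labelled by colors are used in the Zastava models of
\cite{GN,SW}, and our substitution $\tau=t/s$ is analogous to the contraction
of slices in the affine Grassmannian \cite{KWWY}. The bound on the polar parts
which makes the construction work in general is Proposition \ref{key}.

Let $R=\bigcup_n\CC[s^{1/n}]$ and let $K$ be its field of fractions. For
$w\in N_\QQ$ the point $s^w\in A(K)$ is defined, and it lifts to $T(K)$.

\begin{definition}
Let $W\subset X$ be a nonempty $B$-stable open set, $\lambda\in N$ and
$w\in N_\QQ$. The pair $(\lambda,w)$ is \emph{$W$-admissible} if there is
$u\in U(R((\tau)))$ such that
$$u\cdot s^w\tau^\lambda\in W(K[[\tau]]).$$
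\end{definition}

\begin{remark}\label{adm}\rm
The essential requirement is that $u$ has coefficients in $R$, and not only in
$K$.
\begin{itemize}
\item For $a\in A(\CC[[\tau]])$ we may replace $s^w\tau^\lambda$ by
$s^w\tau^\lambda a$ in the definition. Indeed, lift $a$ to $T(\CC[[\tau]])$
and conjugate $u$ by this lift.
\item For $n\ge1$, $(\lambda,w)$ is admissible if and only if $(\lambda,nw)$
is. Use the automorphism $s^q\mapsto s^{nq}$ of $R$.
\item If $\tau^\lambda\in W(\CC[[\tau]])$, then $(\lambda,w)$ is admissible for
all $w$, with $u=1$.
\end{itemize}
\end{remark}

\begin{lemma}\label{glue}
Let $c_1,\dots,c_m\in\CC$ be distinct and let $u_i\in U(R((\tau-c_i)))$. There
is a point $u$ of $U$ with coefficients in the ring
$R[(\tau-c_1)^{-1},\dots,(\tau-c_m)^{-1}]$ such that
$uu_i^{-1}\in U(R[[\tau-c_i]])$ for all $i$.
\end{lemma}

\begin{proof}
We argue by induction on the dimension, for all unipotent groups. Let
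$Z\simeq\mathbb G_a$ be a central subgroup of $U$. The map $U\to U/Z$ has a
section as a map of varieties. So the induction hypothesis gives $u'$, with
coefficients in the required ring, such that $u'=z_ih_iu_i$ with
$h_i\in U(R[[\tau-c_i]])$ and $z_i\in Z(R((\tau-c_i)))$. Let $z$ be the point of
$Z$ given by the sum of the polar parts of the $z_i$, and take $u=z^{-1}u'$.
\end{proof}

\begin{lemma}\label{shift}
If $(\lambda,w)$ is $W$-admissible, then so is $(\lambda,w-\kappa\lambda)$ for
every rational $\kappa\ge0$.
\end{lemma}

\begin{proof}
By Lemma \ref{glue} and the $B$-stability of $W$ we can take
$u\in U(R[\tau^{-1}])$. The substitution $\tau\mapsto s^{-\kappa}\tau$
preserves $K[[\tau]]$ and sends $R[\tau^{-1}]$ into itself. It changes
$s^w\tau^\lambda$ into $s^{w-\kappa\lambda}\tau^\lambda$.
\end{proof}

Let $\alpha$ be a simple root, $P_\alpha\supset B$ its minimal parabolic
subgroup, and $x_{\pm\alpha}$ its root subgroups. Let $g_\alpha(\tau)$ be the
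image of $\left(\begin{smallmatrix}0&-1\\1&\tau\end{smallmatrix}\right)$ under
the corresponding homomorphism $SL_2\to G$. The map
$(b,\tau)\mapsto bg_\alpha(\tau)$ is an isomorphism from $B\times\Af^1$ onto
$P_\alpha\setminus B$. For every cocharacter $\mu$ of $T$ we have
\begin{equation}\label{sl2}
g_\alpha(\tau)\,\mu(s)\in T\,g_\alpha(s^{-\pair\mu\alpha}\tau),
\qquad
g_\alpha(\tau)\in B\,x_{-\alpha}(1/\tau)\quad(\tau\ne0).
\end{equation}
Set $Z_\alpha=\{\tau\in\CC: g_\alpha(\tau)x_0\notin\Omega^\circ\}$. One says
that $\alpha$ \emph{moves} a color $D$ if $g_\alpha(\tau_0)x_0\in D$ for some
$\tau_0\in Z_\alpha$; this is equivalent to $P_\alpha D\ne D$.

The orbit map $P_\alpha\to\Omega$ is smooth, so the sum of the colors pulls
back to a reduced divisor. It follows that at $\tau_0$ the curve
$g_\alpha(\tau)x_0$ meets $D$ with multiplicity one and meets no other color.

We need the following results of Luna (\cite[\S2]{Lu}; see also \cite{K2} and
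\cite[\S30]{Ti}). In the usual terminology, $Z_\alpha$ has one point for a root
of type $(b)$, and two points for the types $(a)$ and $(2a)$. The last assertion
is given by the axioms (A1) and $(\Sigma1)$ of \cite{Lu}.

\begin{proposition}[Luna]\label{luna}
Every color is moved by some simple root, and each $Z_\alpha$ has at most two
points. Suppose that $\alpha$ moves $D$ and that $Z_\alpha$ has two points.
Then:
\begin{enumerate}
\item a positive multiple of $\alpha$ is a spherical root, and
$\pair{\rho(D)}\alpha=1$;
\item every spherical root $\sigma$ with $\pair{\rho(D)}\sigma>0$ is a positive
multiple of a simple root which moves $D$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{key}
Let $D$ be a color and let $W_D$ be the complement in $\Omega$ of the other
colors. Then $(\rho(D),w)$ is $W_D$-admissible for every $w\in\cV$.
\end{proposition}

\begin{proof}
{\it First step.} We assume that $D$ is moved by a simple root $\alpha$ such
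that

\smallskip
i) $Z_\alpha$ has one point, or

ii) $\alpha\in M_\QQ$ and $\pair w\alpha=0$.

\smallskip\noindent
By Remark \ref{adm} we may replace $w$ by a multiple. So we can assume that
$w\in N$ and $s^w=\mu(s)x_0$ for a cocharacter $\mu$ of $T$. Put
$e=\pair\mu\alpha$. In case ii) we have $e=0$. The map $s\mapsto s^w$ extends to
a morphism $\Af^1\to X(w)^\circ$; let $x_*$ be its value at $0$.

Choose $\tau_0\in Z_\alpha$ with $g_\alpha(\tau_0)x_0\in D$. By \eqref{sl2},
for $s\ne0$ the point $g_\alpha(\tau)s^w$ is outside $\Omega^\circ$ exactly
when $\tau\in s^eZ_\alpha$, and it lies on $D$ for $\tau=s^e\tau_0$.

We claim that $s^e\tau_0$ is a polynomial in $s$. Otherwise $\tau_0\ne0$ and
$e<0$. Then by \eqref{sl2} the points $x_{-\alpha}(s^{-e}/\tau_0)s^w$ lie on
$D$, and they tend to $x_*$ as $s\to0$. This is impossible, since
$x_*\in X(w)^\circ$.

So we have a morphism
$$\varphi:\Af^2\longrightarrow X(w),\qquad
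\varphi(s,\tau)=g_\alpha(\tau+s^e\tau_0)\,s^w .$$
As $X(w)$ is smooth, the inverse image of $X(w)\setminus X(w)^\circ$ has pure
codimension one. Over $s\ne0$ it is the zero set of
$$q(\tau)=\prod_{c\in Z_\alpha}(\tau+\tau_0-c).$$
Here we use that $Z_\alpha=\{\tau_0\}$ or $e=0$. This inverse image does not
contain the line $s=0$, by \eqref{sl2} and because
$x_{-\alpha}(z)x_*\in X(w)^\circ$ for general $z$. Hence it is exactly
$\{q=0\}$. By Proposition \ref{lst} we can write
$$\varphi=u\cdot a,\qquad
u\in U(\CC[s,\tau,1/q])\subset U(R((\tau))),$$
where $a$ is a rational map to $A$.

The divisor of $f_\chi\circ a=f_\chi\circ\varphi$ is supported on
$\{sq(\tau)=0\}$. Its multiplicity along $s=0$ is $\pair w\chi$: the boundary
of $X(w)$ is $G$-stable, so it has the same inverse image under $\varphi$ as
under $(s,\tau)\mapsto s^w$. Its multiplicity along $\tau=0$ is
$\pair{\rho(D)}\chi$: for $s\neq0$ the curve $\varphi(s,\cdot)$ meets $D$ at
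$\tau=0$ with multiplicity one, at a point of $W_D$. Since $q$ does not depend
on $s$, we conclude that
$$a=s^w\tau^{\rho(D)}a_0(\tau)\quad\text{with } a_0\in A(\CC[[\tau]]).$$
Moreover $\varphi$ defines a point of $W_D(K[[\tau]])$. By Remark \ref{adm} the
pair $(\rho(D),w)$ is admissible.

\smallskip
{\it Second step.} In general, let $\alpha$ move $D$. By the first step we can
assume that $Z_\alpha$ has two points. By Proposition \ref{luna}.1 there is a
largest $\kappa\ge0$ with
$$w'=w+\kappa\rho(D)\in\cV,$$
and it is rational. By maximality some spherical root $\sigma$ satisfies
$\pair{w'}\sigma=0$ and $\pair{\rho(D)}\sigma>0$. By Proposition \ref{luna}.2,
$\sigma$ is a multiple of a simple root $\alpha'$ moving $D$. Case ii) applies
to $\alpha'$ and $w'$, so $(\rho(D),w')$ is admissible. By Lemma \ref{shift} so
is $(\rho(D),w)$.
\end{proof}

\begin{proposition}\label{wedge}
Let $W\subset X$ be a nonempty affine $B$-stable open set. Let
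$w=v+\lambda_1+\dots+\lambda_m$ in $N$, and assume that every pair
$(\lambda_i,w)$ is $W$-admissible. Then there is $\Phi\in W(\CC[r,t,t^{-1}])$
such that
$$\Phi(0,t)\in U(\CC)\,t^w,\qquad
\Phi(r_0,t)\in B(\CC[[t]])\,t^v\quad\text{for all } r_0\in\CC^*.$$
If $t^v\in W(\CC[[t]])$, then $\Phi\in W(\CC[r,t])$.
\end{proposition}

\begin{proof}
Choose distinct $c_1,\dots,c_m\in\CC^*$ and put
$a(\tau)=\tau^v\prod(\tau-c_i)^{\lambda_i}$. By Remark \ref{adm} there are
$u_i\in U(R((\tau-c_i)))$ with $u_i\cdot s^wa(\tau)\in W(K[[\tau-c_i]])$. Let
$u=u(s,\tau)$ be given by Lemma \ref{glue}. Since $W$ is $B$-stable,
\begin{equation}\label{reg}
u\cdot s^wa(\tau)\in W(K[[\tau-c_i]])\qquad(i=1,\dots,m).
\end{equation}
The coefficients of $u$ lie in $\CC[s^{1/n}]$ for some $n$. Put $s=r^n$ and
$\tau=t/s$. Because $w=v+\sum\lambda_i$, the point $u\cdot s^wa(\tau)$ becomes
$$\Phi(r,t)=u(s,t/s)\cdot t^v\prod_{i=1}^m(t-c_is)^{\lambda_i}.$$
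We have $(\tau-c_i)^{-1}=s/(t-c_is)$. So $u(s,t/s)$ is regular on the
$(r,t)$-plane outside the curves $t=c_ir^n$, and it is constant on $r=0$.

Let $h\in\CC[W]$. The poles of $h\circ\Phi$ can only lie on these curves and on
the line $t=0$. The order along $t=c_ir^n$ is the restriction to $\CC(r,t)$ of
the valuation of $K((\tau-c_i))$. So by \eqref{reg} there is no pole along the
curves, and $h\circ\Phi\in\CC[r,t,t^{-1}]$. As $W$ is affine, we get
$\Phi\in W(\CC[r,t,t^{-1}])$.

The formula gives $\Phi(0,t)\in U(\CC)t^w$. For $r=r_0\ne0$, the function $u$
and the factors $(t-c_is)^{\lambda_i}$ are regular at $t=0$, with values in $U$
and $A$. So $\Phi(r_0,t)\in B(\CC[[t]])t^v$. If $t^v$ is an arc on $W$, the
same is then true of all $\Phi(r_0,t)$ with $r_0\ne0$, and $h\circ\Phi$ has no
pole along $t=0$.
\end{proof}

\begin{proof}[Proof of the sufficiency in Theorem \ref{main}]
Assume $v\preceq w$ and take $W=X_Y$. Write $w-v=\sum\lambda_i$, where each
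$\lambda_i$ is in $\cV\cap\cC_Y\cap N$ or equals $\rho(D)$ with $D\in\cF_Y$. In
the first case $(\lambda_i,w)$ is $W$-admissible by \eqref{chart} and Remark
\ref{adm}. In the second case $W_D\subset X_Y$, and Proposition \ref{key}
applies.

By \eqref{chart} and Proposition \ref{wedge} we get a morphism
$\Af^1\to X_\infty$. It sends $\Af^1\setminus\{0\}$ into $\cN_v$, and $0$ to an
arc of type $w$. This arc therefore lies in $\cN_v$, and Lemma \ref{type} gives
$\cN_w\subset\cN_v$.
\end{proof}

\section{Loops, contact loci, Nash components}

Let $X$ be affine. Embed it as a closed subvariety of a $G$-module, with
coordinates $x_1,\dots,x_l$. The loop space $LX$ is the union of the schemes
$L_bX$ of loops whose coordinates have poles of order at most $b$. By
\cite{LV,GN}, the $G(\CC[[t]])$-orbits in $\Omega(\CC((t)))$ are the sets
$O_v=G(\CC[[t]])t^v$, with $v\in\cV\cap N$.

\begin{theorem}\label{loops}
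Let $X$ be an affine spherical variety, $Y$ its closed orbit, and
$v,w\in\cV\cap N$. Then $O_w$ is contained in the closure of $O_v$ in $LX$ if
and only if
$$w-v\in(\cV\cap\cC_Y\cap N)+\sum_{D}\NN\,\rho(D),$$
where $D$ runs over all the colors. In particular, for $X=G/H$ with $H$
reductive, the condition is $w-v\in\sum_D\NN\rho(D)$.
\end{theorem}

\begin{proof}
If the condition holds, apply Propositions \ref{key} and \ref{wedge} as above,
with $W=X$. We get a morphism $\Af^1\to LX$ which sends $\CC^*$ into $O_v$ and
$0$ into $O_w$.

For the converse we pass to a cone. Let $\hat X$ be the spectrum of the
normalization of
$$\CC[z,x_1z,\dots,x_lz]\subset\CC[X][z].$$
It is an affine spherical $G\times\Gm$-variety, and its open set $z\ne0$ is
$X\times\Gm$. Its dual lattice is $N\oplus\ZZ$, and its colors $D\times\Gm$
have the vectors $(\rho(D),0)$. The ring $\CC[\hat X]$ is a graded subring of
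$\CC[X][z]$ with only constants in degree zero. So it is generated by finitely
many elements $h_jz^{d_j}$, with $h_j\in\CC[X]$ and $d_j\ge1$.

Choose $b$ such that $L_bX$ contains $O_v$ and $O_w$. For large $n$, the map
$\gamma\mapsto(\gamma,t^n)$ is a morphism $L_bX\to\hat X_\infty$. It sends
$O_v$ and $O_w$ to arcs of types $(v,n)$ and $(w,n)$. If
$O_w\subset\overline{O_v}$, Lemma \ref{type} gives
$\cN_{(w,n)}\subset\cN_{(v,n)}$.

By Theorem \ref{main}, $(w-v,0)$ is then a sum of vectors $(\rho(D),0)$ and of
integral invariant valuations $(\lambda,k)$ centered on $\hat X$. Here $k$ is
the value at $z$, so $k\ge0$, and hence all the $k$ vanish. Thus each
$(\lambda,0)$ is nonnegative on the $x_i$. Its restriction $\lambda$ to
$\CC(X)$ has a center on $X$, and this center contains the unique closed orbit.
So $\lambda\in\cV\cap\cC_Y\cap N$.
\end{proof}

We return to an arbitrary spherical variety.

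\begin{theorem}\label{comp}
Let $X$ be a spherical variety.
\begin{enumerate}
\item Let $\mathfrak a\ne0$ be a $G$-stable sheaf of ideals and let $p\ge1$.
Consider the set of arcs with order at least $p$ along $\mathfrak a$. Its
irreducible components not contained in $(X\setminus\Omega)_\infty$ are the
$\cN_v$, where $v$ is $\preceq$-minimal among the elements of $\cV\cap N$
centered on $X$ with $v(\mathfrak a)\ge p$.
\item The irreducible components of the set of arcs through $\Sing X$ are the
$\cN_v$, where $v$ is $\preceq$-minimal among the elements of $\cV\cap N$
centered in $\Sing X$.
\end{enumerate}
\end{theorem}

\begin{proof}
The set in 1 is closed and $G_\infty$-stable, and so are its components, since
$G_\infty$ is irreducible. It contains $\cN_v$ if and only if
$v(\mathfrak a)\ge p$. If a component is not contained in
$(X\setminus\Omega)_\infty$, its generic point has a type $v$, and the
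component equals $\cN_v$ by Lemma \ref{type}.3. The components in question are
therefore the maximal sets $\cN_v$ with $v(\mathfrak a)\ge p$, and Theorem
\ref{main} gives 1.

For 2, take the ideal of $\Sing X$ and $p=1$. In characteristic zero the
generic point of every component is a dominant arc \cite[\S2]{IK}, so no
component is left out.
\end{proof}

\begin{remark}\rm
These descriptions are effective. For each orbit $Y$, the valuations with
$v(\mathfrak a)\ge p$ form an ideal of the finitely generated monoid
$\cV\cap\cC_Y\cap N$. The $\preceq$-minimal elements are among the finitely
many generators of these ideals. The singular orbits can be read from the
combinatorial data of $X$ by Gagliardi's criterion \cite{Ga}.
\end{remark}

\section{Horospherical singularities}

As in \cite{IK}, a resolution $\pi:\tilde X\to X$ is now required to be an
isomorphism over the smooth locus $X_{\rm reg}$. A divisor over $X$ is
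\emph{essential} if its center on every resolution is an irreducible component
of $\pi^{-1}(\Sing X)$. The Nash map is bijective when $\cN_{\ord_E}$ is a
component of the set of arcs through $\Sing X$ for every essential divisor $E$.

We use the smoothness criterion of Pasquier and Timashev (see \cite[\S5]{BM}
and \cite[\S28]{Ti}). A horospherical variety is smooth along $Y$ if and only
if the following two conditions hold:
\begin{itemize}
\item[(R1)] $\cC_Y$ is spanned by a part of a basis of $N$, and $\rho$ maps
$\cF_Y$ injectively into this part;
\item[(R2)] a condition on Dynkin diagrams is satisfied, which depends only on
$\Omega$ and on the set $\cF_Y$, and holds when $\cF_Y=\emptyset$.
\end{itemize}

\begin{theorem}\label{horo}
Let $X$ be a horospherical variety. Then the Nash map of $X$ is bijective.
\end{theorem}

\begin{proof}
We combine Theorem \ref{comp} with a colored version of the subdivision used by
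Ishii and Koll\'ar \cite{IK} for toric varieties.

There is an equivariant resolution on which the inverse image of $\Sing X$ is a
divisor. So the valuation of an essential divisor is invariant, and is a
primitive vector $w\in N$. Let $\overline Y$ be its center. Call a vector of
$\cC_Y$ \emph{singular} if its center lies in $\Sing X$. Since $\Sing X$ is
closed, the sum of a singular vector and any vector of $\cC_Y$ is singular.

Suppose that $\cN_w$ is not a component. By Theorem \ref{comp} we have $w=v+y$
with $v,y\in\cC_Y\cap N$, $v$ singular and $y\ne0$. If $y$ is not singular, it
is in the relative interior of the cone of a smooth orbit. By (R1), $y=e+y'$,
where $e$ is the primitive vector of a ray of this cone and
$y'\in\cC_Y\cap N$. We then replace $(v,y)$ by $(v+y',e)$. So there are two
cases:

\smallskip
1) $y$ is singular;

2) $y$ is primitive and spans the cone $\cC_{Y'}$ of an orbit
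$Y'\subset X_{\rm reg}$.

\smallskip\noindent
As $w$ is primitive, $v$ and $y$ span a two dimensional cone. All its nonzero
vectors are singular, except those on the ray of $y$ in case 2). The Hilbert
basis of this cone subdivides it into cones spanned by parts of bases of $N$.
The vector $w$ is primitive and decomposable, so it is on no ray of the
subdivision. It therefore lies in the relative interior of a two dimensional
cone $\cC'$ of the subdivision.

Put $\cF'=\cF_{Y'}$ if we are in case 2) and $y\in\cC'$, and $\cF'=\emptyset$
otherwise. The colored cone $(\cC',\cF')$ satisfies (R1) and (R2). When
$\cF'\neq\emptyset$ this holds because $(\cC_{Y'},\cF_{Y'})$ satisfies them.
Each colored face of $(\cC',\cF')$ either belongs to the colored fan of
$X_{\rm reg}$, or has only singular vectors in its relative interior. So by
adding these faces to the colored fan of $X_{\rm reg}$ we get a colored fan.

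This fan defines a smooth variety $X'$. Since $\cC'\subset\cC_Y$ and
$\cF'\subset\cF_Y$, there is a birational morphism $X'\to X$ \cite{K1}, and it
is an isomorphism over $X_{\rm reg}$. By the theorems of Nagata and Hironaka,
$X'$ is an open subset of a resolution $\tilde X$ of $X$.

The center of $w$ on $\tilde X$ is the closure of the orbit of $\cC'$. One of
the rays of $\cC'$ is singular. The closure of its orbit lies over $\Sing X$
and strictly contains the center of $w$. This contradicts the fact that $w$ is
essential.
\end{proof}

\section{Examples}

\begin{example}\rm
A toric variety has no colors, and Theorem \ref{main} is Ishii's theorem
\cite{I1}. Let now $X$ be the space of $l\times n$ matrices, $l\le n$, with
$G=GL_l\times GL_n$. The corner minors of sizes $j=1,\dots,l$ give a basis of
$M$, and the cone of the origin is the positive orthant. On the $j$-th minor,
the type of $\operatorname{diag}(t^{a_1},\dots,t^{a_l})$, with
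$a_1\le\dots\le a_l$, takes the value $a_1+\dots+a_j$. By Corollary \ref{val}
inclusions are decided by comparing these sums, which is Docampo's theorem
\cite{Do}. The corollary applies in the same way to every multiplicity free
representation.
\end{example}

\begin{example}\rm
Let $X=SL_2$ and $G=SL_2\times SL_2$. The lower right entry generates $M$, we
have $\cV\cap N=-\NN$, and the only color has $\rho(D)=1$. For $v=-1$ and $w=0$
a family as in Proposition \ref{wedge} is
$$\Phi(s,t)=\frac1t\begin{pmatrix}t+s&-s\\ s&t-s\end{pmatrix}.$$
Its component in $A$ is $t^{-1}(t-s)$, and its coordinates in $U$ are
$\pm s/(t-s)$.
\end{example}

\begin{example}\rm
Let $Q$ be a nondegenerate quadratic form in $n\ge3$ variables, let $m\ge2$,
and let
$$X_m=\{(x,y)\in\CC^n\times\CC:\ Q(x)=y^m\}.$$
This variety is spherical under $SO_n\times\Gm$. An isotropic linear form
$\ell(x)$ and $y$ give a basis of $M$. The type of an arc is
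$(a,b)=(\ord x,\ord y)$, and $\cV=\{2a\le mb\}$. The colors are the components
of $\ell=0$. They pass through the origin and have $\rho(D)=(1,0)$, while the
divisor $y=0$ gives $(0,1)$. So the monoid of the origin is $\NN^2$, and
$\cN_{(1,1)}$ is the only Nash component.

This agrees with Johnson and Koll\'ar \cite{JK}, who show that there are two
essential divisors when $n=3$ and $m\ge5$ is odd. Thus Theorem \ref{horo} does
not extend to all spherical varieties.
\end{example}

\begin{example}\rm
Divide $X_m$ by the involution $x\mapsto-x$. Now $N=\frac12\ZZ\times\ZZ$. The
involution is free outside the origin, so the colors still have
$\rho(D)=(1,0)$. The monoid of the origin is generated by $(1,0)$ and by the
$(a,b)\in N$ with $0\le2a\le mb$. It does not contain $(\frac12,0)$.

Theorem \ref{comp} gives exactly two Nash components, for $v=(\frac12,1)$ and
$w=(1,1)$. By Corollary \ref{val} we have $v(f)\le w(f)$ for every regular
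function $f$. So no comparison of orders of functions could show that
$\cN_w\not\subset\cN_v$.
\end{example}

\begin{example}\rm
Let $X=Sp_{2n}/(\Gm\times Sp_{2n-2})$, $n\ge2$. This space is not symmetric,
and its dual group is not the full dual group. It is the variety of pairs of
vectors with $\omega(x,y)=1$, modulo $(x,y)\sim(cx,c^{-1}y)$. In coordinates
adapted to $B$, the functions $x_1y_1$ and $x_1y_2-x_2y_1$ give a basis of $M$.
The type of a loop is
$$(a,b)=(\ord x+\ord y,\ \ord(x\wedge y)),\qquad a\le b\le0 .$$
The three colors have the vectors $(1,0)$, $(1,0)$ and $(0,1)$. By Theorem
\ref{loops}, $O_{(a',b')}$ is in the closure of $O_{(a,b)}$ if and only if
$a\le a'$ and $b\le b'$.
\end{example}

\end{document}
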